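\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}
\newtheorem*{convent}{Conventions}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\LEq}{LEq}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fst}{F^{\mathrm{st}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
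\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}

\begin{document}
\title{Resolving the moduli space of fake wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Peter conjectured that the moduli space of fake wedges on $K$ and $C$ is the
limit of a tower of principal fibrations, and that a square of stabilization maps is highly
cartesian. They proved both statements for the loop space. We resolve the moduli space of
simply connected fake wedges by a finer system, indexed by the ideals of an explicit poset.
The summands of the layers are attached one at a time, and each $k$-invariant depends only on
the summands below it in the poset. The conjectured tower is one chain in this system. Another
part of the system shows that the stabilization square is $(r+s+2-\max(k-r,c-s))$-cartesian,
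where $r,s$ are the connectivities and $k,c$ the dimensions of $K,C$. This range is best
possible, and it can exceed the conjectured one by an arbitrary amount.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A wedge of based spaces $K\vee C$ projects onto each of its summands, and the homotopy pushout
of the two projections is contractible. Many other spaces share this property. Following Klein
and Peter \cite{KP}, we call any diagram of based spaces $K\leftarrow A\to C$ with contractible
homotopy pushout a {\it fake wedge} on $K$ and $C$, and we call $K\vee C$ the {\it trivial} one.
For instance, if a sphere is cut along a closed connected hypersurface into two pieces $K$ and
$C$, then the punctured hypersurface is a fake wedge on $K$ and $C$. It is often non-trivial
\cite[th.~A]{KP}.

Klein and Peter made two conjectures about the moduli space of fake wedges, and their main
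theorems establish the looped versions. In this paper we prove a structure theorem for the
moduli space itself. It refines the first conjecture, and it yields the second with an optimal
range.

\subsection*{The moduli space}
Let $K$ and $C$ be $1$-connected. We write $\cD(K,C)$ for the classifying space of the category
whose objects are the $1$-connected fake wedges on $K$ and $C$ and whose morphisms are the weak
equivalences over $K\times C$. It is based at the trivial wedge. In \cite{KP} the space $A$ is
not required to be $1$-connected. This makes no difference to the loop space, but both
conjectures need the requirement (see Example \ref{ex:acyclic}).

\begin{hypo}\label{hypo}
The spaces $K$ and $C$ are respectively $r$- and $s$-connected, where $r,s\ge1$. They have the
homotopy types of CW complexes of dimension at most $k$ and $c$ respectively.
\end{hypo}

Let $\cW_n$ be the $n$-th Goodwillie derivative of the identity functor of based spaces. It is
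a spectrum with $\Sigma_n$-action, and unequivariantly it is a wedge of $(n-1)!$ spheres of
dimension $1-n$ \cite{Johnson}. We write $X^{[p]}$ for a smash power and $\Fst(X,E)$ for the
space of maps of spectra $\Sigma^\infty X\to E$. For $p,q\ge1$ set
\[
M_{p,q}(K,C)=\Sigma^2\,\cW_{p+q}\wedge_{h(\Sigma_p\times\Sigma_q)}(K^{[p]}\wedge C^{[q]})\,.
\]
This spectrum is $(pr+qs+2)$-connected when $K$ is $r$-connected and $C$ is $s$-connected.

\begin{defn}
Let $\Lambda$ be the set of symbols $\sK_{p,q}$ and $\sC_{p,q}$ with $p,q\ge1$, partially
ordered as follows:
\begin{align*}
\sK_{p',q'}\le\sK_{p,q}\ \text{ and }\ \sC_{p',q'}\le\sC_{p,q}
  &\quad\text{if } p'\le p \text{ and } q'\le q\,;\\
\sC_{p',q'}\le\sK_{p,q}&\quad\text{if } p'<p \text{ and } q'\le q\,;\\
\sK_{p',q'}\le\sC_{p,q}&\quad\text{if } p'\le p \text{ and } q'<q\,.
\end{align*}
The {\it degree} of $\sK_{p,q}$ or $\sC_{p,q}$ is $p+q$. An {\it ideal} of $\Lambda$ is a
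downward closed subset. To each $\alpha\in\Lambda$ we attach a space $B_\alpha$ and, under
Hypothesis \ref{hypo}, an integer $\rho(\alpha)$:
\begin{align*}
B_\alpha&=\Fst(K,M_{p,q}(K,C)), & \rho(\alpha)&=pr+qs+2-k && \text{if }\alpha=\sK_{p,q}\,;\\
B_\alpha&=\Fst(C,M_{p,q}(K,C)), & \rho(\alpha)&=pr+qs+2-c && \text{if }\alpha=\sC_{p,q}\,.
\end{align*}
For an ideal $I\neq\Lambda$, set $\rho_I=\min_{\alpha\notin I}\rho(\alpha)$.
\end{defn}

\begin{bigthm}\label{main}
Let $K$ and $C$ be $1$-connected. There is a contravariant functor $I\mapsto\cD_I(K,C)$ from
the ideals of $\Lambda$ to based spaces such that
\begin{itemize}
\item $\cD_\emptyset(K,C)$ is a point and $\cD_\Lambda(K,C)\simeq\cD(K,C)$;
\item $\cD_{I\cup J}$ is the homotopy pullback of $\cD_I\to\cD_{I\cap J}\leftarrow\cD_J$, and
the union of an increasing sequence of ideals is sent to the homotopy limit;
\item if $\alpha\notin I$ and $I\cup\{\alpha\}$ is an ideal, there is a homotopy fiber sequence
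\[
\cD_{I\cup\{\alpha\}}(K,C)\to\cD_I(K,C)\to B_\alpha
\]
whose second map factors through $\cD_{\{\beta\,\mid\,\beta<\alpha\}}(K,C)$;
\item under Hypothesis \ref{hypo}, the map $\cD(K,C)\to\cD_I(K,C)$ is $\rho_I$-connected.
\end{itemize}
\end{bigthm}

\begin{bigadd}\label{sharp}
Let $I\ne\Lambda$ be any ideal, and let $k>r\ge1$ and $c>s\ge1$ be integers with $\rho_I\ge0$.
Then there are finite complexes $K$ and $C$ satisfying Hypothesis \ref{hypo} for which
$\cD(K,C)\to\cD_I(K,C)$ is not $(\rho_I+1)$-connected.
\end{bigadd}

Let $\Lambda_n$ be the ideal of elements of degree at most $n$, and write $\cD_n$ for
$\cD_{\Lambda_n}$. The number $\rho_{\Lambda_n}$ is
\[
\rho_n=\min(r+ns,nr+s)+2-\max(k,c)\,.
\]
Let $p_n(K,C)$ be the $\Sigma_n$-equivariant wedge summand of $(K\vee C)^{[n]}$ complementary to
$K^{[n]}\vee C^{[n]}$. The chain of ideals $\Lambda_n$ gives the first conjecture
\cite[conj.~B]{KP}:

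\begin{bigcor}\label{tower}
The space $\cD(K,C)$ is the homotopy limit of the tower $\{\cD_n(K,C)\}$. The space
$\cD_1(K,C)$ is a point, and there are homotopy fiber sequences
\[
\cD_n(K,C)\to\cD_{n-1}(K,C)\to\Fst(K\vee C,\Sigma^2\cW_n\wedge_{h\Sigma_n}p_n(K,C))\,.
\]
Under Hypothesis \ref{hypo}, the map $\cD(K,C)\to\cD_n(K,C)$ is $\rho_n$-connected. The loop
space of $\cD_n(K,C)$ is the space $\delta_n(K,C)$ of \cite[th.~C]{KP}.
\end{bigcor}

\begin{rem}\label{rem:earlier}
The appendix of \cite{KP} proposes to derive this tower from a theory of truncated coalgebra
structures on spectra. Heuts constructed such a theory, and he points out in
\cite[\S6.4]{Heuts} that it allows a proof of \cite[conj.~B]{KP}. We therefore make no claim to
Corollary \ref{tower} by itself. What Theorem \ref{main} adds is that the $k$-invariants of the
tower decouple according to the order on $\Lambda$. For example, the ideals $\{q\le n\}$ give
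another tower, whose connectivity grows with slope $s$ in place of $\min(r,s)$. More importantly,
the two chains $\{\sK_{1,q}\}$ and $\{\sC_{p,1}\}$ are disjoint ideals, so the towers they define
are independent of each other.

Our proof starts from a tower of categories between spaces and spectra, of the kind introduced
by Heuts. Its quadratic stage goes back to Klein \cite{Klein_susp} and is developed further in
\cite{Nervo}, \cite{Klein_thick}; see \cite{BH} for a comonadic description of simply connected
spaces. We need the tower in a particular form, so we construct it in an appendix.
\end{rem}

\begin{rem}
Since $\cW_2\simeq S^{-1}$, we have $\cD_2(K,C)\simeq\Fst(K\vee C,\Sigma^\infty K\wedge C)$. So
there is a function from $\pi_0\cD(K,C)$ to the stable homotopy classes $\{K\vee C,K\wedge C\}$
which is onto for $\rho_2\ge0$ and bijective for $\rho_2\ge1$. These are the ranges anticipated
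in \cite[\S1]{KP} for Klein's classification \cite[th.~A(2)]{Klein_pushout}.
\end{rem}

\subsection*{Stabilization}
If $A$ is a fake wedge on $K$ and $C$, then the homotopy pushout $\Sigma_CA$ of
$C\leftarrow A\to C$ is a fake wedge on $\Sigma K$ and $C$. Likewise $\Sigma_KA$ is a fake wedge
on $K$ and $\Sigma C$. The two operations commute, which gives a square
\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{
\cD(K,C)\ar[r]\ar[d]&\cD(\Sigma K,C)\ar[d]\\
\cD(K,\Sigma C)\ar[r]&\cD(\Sigma K,\Sigma C)\,.
}
\end{gathered}
\end{equation}
The second conjecture \cite[conj.~D]{KP} asserts that this square is $\rho_2$-cartesian, and
\cite[th.~E]{KP} shows that the square of loop spaces is $(\rho_2-1)$-cartesian. The correct
number turns out to be
\[
\sigma=\min(2r+s+2-k,\ r+2s+2-c)=r+s+2-\max(k-r,c-s)\,.
\]

\begin{bigthm}\label{stab}
Assume Hypothesis \ref{hypo}. Then the square \eqref{eq:square} is $\sigma$-cartesian, and the map
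\[
\cD(K,C)\to\colim_a\cD(\Sigma^aK,C)\times\colim_b\cD(K,\Sigma^bC)
\]
is $\sigma$-connected. For all $k>r\ge1$ and $c>s\ge1$ with $\sigma\ge-1$, there are finite
complexes $K$ and $C$ satisfying Hypothesis \ref{hypo} for which \eqref{eq:square} is not
$(\sigma+1)$-cartesian.
\end{bigthm}

One always has $\sigma\ge\rho_2$, so the conjecture follows. The difference is unbounded: for
$K=S^2$ and $C=S^m$ we get $\rho_2=3$ and $\sigma=m+1$. The condition $\sigma\ge-1$ excludes
nothing of interest, since every square is $(-1)$-cartesian.

We finish with two examples which explain our assumptions on fundamental groups.

\begin{ex}\label{ex:acyclic}
Both conjectures fail on path components if $A$ is allowed an arbitrary fundamental group. Take
$K=C=S^2$, so that $\rho_1=2$ and $\rho_2=3$, and let $Z$ be an acyclic complex with
$\pi_1Z\neq1$. Then $K\vee C\vee Z$ is a non-trivial fake wedge, whereas the first conjecture
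would make the moduli space connected. Since $\Sigma Z$ is contractible, the inclusion
$K\vee C\to K\vee C\vee Z$ becomes an equivalence after either stabilization. So the square would
not even be $1$-cartesian.
\end{ex}

\begin{ex}
One cannot allow $r=0$, even if $A\to K\times C$ is required to be an isomorphism on $\pi_1$.
For $K=S^1$ and $C=S^2$ we have $\rho_1=1$, which again predicts a connected moduli space. Let
$A$ be obtained from $S^1\vee S^2\vee S^3$ by attaching a $4$-cell along
$2-t\in\mathbb Z[t^{\pm1}]=\pi_3(S^1\vee S^3)$. This is a fake wedge on $K$ and $C$. It is
non-trivial, because its universal cover has $H_3\cong\mathbb Z[1/2]$.
\end{ex}

\begin{convent}
From now on categories are $\infty$-categories \cite{HTT}, and all limits, colimits and fibers
are homotopy invariant. We write $\cT$ for the category of $1$-connected based spaces and
$\Sp_{\ge2}$ for that of $1$-connected spectra. Both are presentable, with colimits computed in
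based spaces and in spectra. By \cite[\S2]{DK}, $\cD(K,C)$ is the space of objects of
$\cT_{/K\times C}$ which are fake wedges.

A map of spaces is $m$-connected if all its fibers are $(m-1)$-connected; there is no condition
when $m\le-1$. A square is $m$-cartesian if the map from its initial vertex to the pullback is
$m$-connected. If every map in a tower is $m$-connected, then so is the map from the limit to the
bottom term, as one sees by lifting disks up the tower. A map of spectra is $m$-connected if its
cofiber is $m$-connected.
\end{convent}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We shall let $K$ and $C$ vary, so that fake wedges form a category and $k$-invariants become
natural transformations. We first construct the tower by total degree. We then show that each
component of each $k$-invariant descends to a smaller category.

\subsection*{Adjoining a null homotopy}
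Let $\cB$ be a presentable category, and let $\theta\colon N\to M$ be a natural transformation of
functors $\cB\to\Sp$, where $N$ preserves colimits and $M$ preserves filtered colimits. The lax
equalizer $\LEq(N,M)$ is the category of pairs $(X,\,NX\to MX)$. Both $\theta$ and the zero
transformation define sections $\cB\to\LEq(N,M)$. We denote the pullback of these two sections by
$\cB\langle\theta\rangle$. Thus a diagram in $\cB\langle\theta\rangle$ is a diagram $X$ in $\cB$
together with a null homotopy of the map of diagrams $\theta\colon NX\to MX$. The construction
commutes with base change in $\cB$.

\begin{lem}\label{lem:adjoin}
The category $\cB\langle\theta\rangle$ is presentable. The forgetful functor
$L\colon\cB\langle\theta\rangle\to\cB$ is conservative and preserves colimits. There is a fiber
sequence, natural in $X'$ and $X$,
\[
\map(X',X)\to\map(LX',LX)\to\Omega\map(NLX',MLX)\,.
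\]
\end{lem}

\begin{proof}
By \cite[prop.~II.1.5]{NS}, the category $\LEq(N,M)$ is presentable, and its projection to $\cB$
is conservative and preserves colimits. So the two sections preserve colimits. A limit of
presentable categories along colimit preserving functors is presentable, and its projections
preserve colimits \cite[5.5.3.13]{HTT}. Both projections of our pullback are equivalent to $L$,
so $L$ is conservative.

Given $f\colon LX'\to LX$, the structures on $X'$ and $X$ provide two null homotopies of
$Mf\circ\theta\simeq\theta\circ Nf$. Together they form a loop. By the description of diagrams
above, a lift of $f$ is a contraction of this loop.
\end{proof}

\subsection*{The tower by total degree}
For a spectrum $E$ put $W_nE=\cW_n\wedge_{h\Sigma_n}E^{[n]}$. The following is proved in the
appendix (cf.\ Remark \ref{rem:earlier}).

\begin{thm}\label{thm:categories}
There is a tower of pointed presentable categories $\cdots\to\cC_2\to\cC_1=\Sp_{\ge2}$ and there
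are compatible colimit preserving functors $F_n\colon\cT\to\cC_n$, with $F_1=\Sigma^\infty$,
which have the following properties. Write $U\colon\cC_n\to\cC_1$ for the projection and $G_n$
for the right adjoint of $F_n$.
\begin{enumerate}
\item $\cC_{n+1}=\cC_n\langle\theta\rangle$ for a natural transformation
$\theta\colon U\to\Sigma^2W_{n+1}U$.
\item The unit $Y\to G_nF_nY$ is the $n$-th Goodwillie approximation $Y\to P_nY$ of the identity.
\item The functor $\cT\to\lim_n\cC_n$ is an equivalence.
\end{enumerate}
\end{thm}

A diagram $K\leftarrow A\to C$ in $\cT$ has a $1$-connected pushout. So it is a fake wedge exactly
when $\Sigma^\infty A\to\Sigma^\infty K\oplus\Sigma^\infty C$ is an equivalence. Let $\cA$ be the
category of all such diagrams. Similarly, let $\cA_n$ be the category of pairs $(K,C)\in\cT^2$
equipped with a diagram $F_nK\leftarrow X\to F_nC$ in $\cC_n$ for which
$UX\to\Sigma^\infty K\oplus\Sigma^\infty C$ is an equivalence. Then
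\[
\cA_1\simeq\cT^2\qquad\text{and}\qquad\cA\simeq\lim_n\cA_n\,,
\]
and the fiber of $\cA\to\cT^2$ over $(K,C)$ is $\cD(K,C)$.

For $\alpha\in\Lambda$ with indices $p,q$, define functors $M_\alpha,N_\alpha\colon\cT^2\to\Sp$ by
$M_\alpha=M_{p,q}$ and
\[
N_\alpha(K,C)=\begin{cases}\Sigma^\infty K&\text{if }\alpha=\sK_{p,q}\,,\\
\Sigma^\infty C&\text{if }\alpha=\sC_{p,q}\,.\end{cases}
\]
We use the same notation for their restrictions to any category over $\cT^2$.

\begin{lem}\label{lem:degree}
There are natural transformations $\theta_\alpha\colon N_\alpha\to M_\alpha$ on $\cA_n$, one for
each $\alpha$ of degree $n+1$, such that $\cA_{n+1}$ is the fiber product over $\cA_n$ of the
categories $\cA_n\langle\theta_\alpha\rangle$.
\end{lem}

\begin{proof}
Write $H=\Sigma^2W_{n+1}$, and consider an object $F_nK\leftarrow X\to F_nC$ of $\cA_n$. The
objects $F_{n+1}K$ and $F_{n+1}C$ supply null homotopies of $\theta$ at the two ends. Hence they
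supply a null homotopy of the composite
\[
UX\xrightarrow{\ \theta\ }HUX\to H\Sigma^\infty K\oplus H\Sigma^\infty C\,.
\]
By the binomial expansion, the fiber of the second map is $\bigoplus_{p+q=n+1}M_{p,q}(K,C)$, where
$p,q\ge1$. So we obtain a natural map
\[
\bar\theta\colon\Sigma^\infty K\oplus\Sigma^\infty C\simeq UX\to\bigoplus_{p+q=n+1}M_{p,q}(K,C)\,.
\]
To lift the object to $\cA_{n+1}$ is to give a null homotopy of $\theta$ at $X$ which is
compatible with those at the ends. This is the same as a null homotopy of $\bar\theta$. The same
holds for diagrams in $\cA_n$, so $\cA_{n+1}=\cA_n\langle\bar\theta\rangle$. We take the
$\theta_\alpha$ to be the matrix entries of $\bar\theta$.
\end{proof}

\subsection*{Stages}
Let $\cB$ be a category over $\cT^2$. A {\it step of type $\alpha$} is a forgetful functor
$\cB\langle\theta\rangle\to\cB$, where $\theta\colon N_\alpha\to M_\alpha$ is any natural
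transformation on $\cB$. A {\it stage} is a category obtained from $\cT^2$ by finitely many steps.
By Lemma \ref{lem:adjoin}, a stage is presentable, and its projection $A\mapsto(K_A,C_A)$ to
$\cT^2$ is conservative and preserves colimits.

Every $M_\alpha(K,C)$ vanishes if $K$ or $C$ is a point. Hence, for a stage $\cB$, the functors
$Y\mapsto(Y,\ast)$ and $Y\mapsto(\ast,Y)$ have unique lifts
$\iota_\sK,\iota_\sC\colon\cT\to\cB$. For the same reason, Lemma \ref{lem:adjoin} gives
\[
\map(A,\iota_\sK Y)\simeq\map(K_A,Y)\qquad\text{and}\qquad\map(A,\iota_\sC Y)\simeq\map(C_A,Y)\,.
\]
So $\cB$ is pointed, and there are natural projections
\begin{equation}\label{eq:projections}
\iota_\sK K_A\leftarrow A\to\iota_\sC C_A\,.
\end{equation}

The functors $\iota_\sK$ and $\iota_\sC$ preserve colimits, so they have right adjoints
$\phi_\sK,\phi_\sC\colon\cB\to\cT$ \cite[5.5.2.9]{HTT}. (On $\cA$, the corresponding functors are
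the fibers of $A\to C$ and of $A\to K$.) Let $L\colon\cB'\to\cB$ be a step of type $\sK_{p,q}$. By
Lemma \ref{lem:adjoin} and the Yoneda lemma, the natural map $\phi_\sC A\to\phi_\sC LA$ is an
equivalence, and there is a natural fiber sequence
\begin{equation}\label{eq:phi}
\phi_\sK A\to\phi_\sK LA\to\Omega^{\infty+1}M_{p,q}(K_A,C_A)\,.
\end{equation}
Its base is $2$-connected, so the fiber formed in $\cT$ is the usual one. For a step of type
$\sC_{p,q}$ the roles of $\phi_\sK$ and $\phi_\sC$ are exchanged. Consequently the maps
$\phi_\sK A\to K_A$ and $\phi_\sC A\to C_A$ are finite composites of natural fibrations with fibers
of the form $\Omega^{\infty+2}M_{p,q}(K_A,C_A)$. If $K_A$ is $r$-connected, such a fiber is
$(pr+q)$-connected.

In the next two results $r\ge1$ is a variable, and $C_A$ is only assumed to be $1$-connected.

\begin{lem}\label{lem:hurewicz}
Let $\cB$ be a stage.
\begin{enumerate}
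\item The space $K_A$ is $r$-connected if and only if $\phi_\sK A$ is.
\item Let $f\colon A'\to A$ be a morphism, with $K_{A'}$ and $K_A$ both $r$-connected. Suppose that
$\phi_\sK f$ is $m$-connected and $\phi_\sC f$ is $m'$-connected, where $m,m'\le\infty$. Then $K_f$
is $\min(m,m'+r)$-connected and $C_f$ is $\min(m,m')$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
If $K_A$ is $j$-connected with $j\ge1$, then $\phi_\sK A\to K_A$ has a $(j+1)$-connected fiber. So
it is an isomorphism on homotopy groups through degree $j+1$. The first part follows by induction.

For the second part, let $\kappa,\gamma\le\infty$ be the exact connectivities of $K_f$ and $C_f$,
and put $\ell=\min(\kappa+1,\gamma+r)$. By changing one smash factor at a time, we see that the
connectivity of $\Sigma^{-2}M_{p,q}(K_f,C_f)$ is at least
\[
\min(\kappa+(p-1)r+q,\ \gamma+pr+q-1)\ \ge\ \ell\,.
\]
Therefore the maps $\fib(\phi_\sK f)\to\fib(K_f)$ and $\fib(\phi_\sC f)\to\fib(C_f)$ are
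$\ell$-connected. It follows that
\[
\kappa\ge\min(m,\ell)\qquad\text{and}\qquad\gamma\ge\min(m',\ell)\,.
\]
As $\ell\ge\min(\kappa,\gamma)+1$, these inequalities force $\min(\kappa,\gamma)\ge\min(m,m')$. The
first one then gives $\kappa\ge\min(m,\gamma+r)\ge\min(m,m'+r)$.
\end{proof}

\subsection*{Descent of the $k$-invariants}
The order on $\Lambda$ is dictated by the next result. The extra $r$ in Lemma
\ref{lem:hurewicz}(2) accounts for the strict inequalities in its definition. We write $\nat_\cB$
for the spectrum of natural transformations between functors $\cB\to\Sp$.

\begin{prop}\label{prop:descent}
Let $\cB$ be a stage and let $L\colon\cB'\to\cB$ be a step of type $\beta$. If
$\beta\not\le\alpha$, then the restriction map
\[
\nat_\cB(N_\alpha,M_\alpha)\to\nat_{\cB'}(N_\alpha,M_\alpha)
\]
is an equivalence.
\end{prop}

\begin{proof}
Let $p,q$ be the indices of $\alpha$ and $p',q'$ those of $\beta$. After exchanging the roles of
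$K$ and $C$ if necessary, we are in one of two cases:
\begin{enumerate}
\item[(i)] $p'>p$;
\item[(ii)] $p'=p$, with $\beta=\sC_{p',q'}$ and $\alpha=\sK_{p,q}$.
\end{enumerate}
The functor $L$ has a right adjoint $R$. Precomposition with $R$ is left adjoint to precomposition
with $L$. So the restriction map is identified with the map
\[
\nat_\cB(N_\alpha,M_\alpha)\to\nat_\cB(N_\alpha LR,M_\alpha)
\]
induced by the counit. Let $Z$ be the cofiber of $N_\alpha LR\to N_\alpha$. We must show that
$\nat_\cB(Z,M_\alpha)$ vanishes.

We first claim that $Z(A)$ is $(p+1)r$-connected whenever $K_A$ is $r$-connected. Let
$f\colon LRA\to A$ be the counit. Since $L$ commutes with $\iota_\sK$ and $\iota_\sC$, the composite
\[
\phi RA\to\phi LRA\xrightarrow{\ \phi f\ }\phi A
\]
is an equivalence for $\phi=\phi_\sK$ and for $\phi=\phi_\sC$. By Lemma \ref{lem:hurewicz}(1),
applied in $\cB$ and then in $\cB'$, the space $K_{RA}$ is $r$-connected. By \eqref{eq:phi} and its
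counterpart for $\sC$, the first map of the composite is $p'r$-connected. It is an equivalence if
$\phi=\phi_\sK$ and $\beta=\sC_{p',q'}$. The same statements therefore hold for $\phi f$. Now apply
Lemma \ref{lem:hurewicz}(2). In case (i) we take $m=m'=p'r$ and find that $K_f$ and $C_f$ are both
$(p+1)r$-connected. In case (ii) we take $m=\infty$ and $m'=pr$ and find that $K_f$ is
$(p+1)r$-connected. In either case $N_\alpha f$ is $(p+1)r$-connected, as claimed.

We conclude by running the argument of \cite[prop.~1.6]{G3} in the variable $K$ alone. For a finite
set $V$, let $A*V$ be the colimit of the diagram formed by $V$ copies of the projection
$A\to\iota_\sC C_A$ with a common source. Then $A*\emptyset=A$, and $A*V$ lies over $(K_A*V,C_A)$.
For non-empty $V$, the join $K_A*V$ is a wedge of copies of $\Sigma K_A$. Given a functor
$\Gamma\colon\cB\to\Sp$, define
\[
T\Gamma(A)=\lim_{\emptyset\ne V\subset\{0,\dots,p\}}\Gamma(A*V)\,,\qquad
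T^\infty\Gamma=\colim(\Gamma\to T\Gamma\to T^2\Gamma\to\cdots)\,.
\]
The limit is over a poset of dimension $p$, so it lowers connectivity by at most $p$. By induction,
$T^jZ(A)$ is $((p+1)r+j)$-connected whenever $K_A$ is $r$-connected. Hence $T^\infty Z\simeq0$.

On the other hand, $M_{p,q}(-,C)$ is $p$-excisive and the cube $V\mapsto K*V$ is strongly
cocartesian. So $M_\alpha\to T^\infty M_\alpha$ is an equivalence. For any integer $j$ and any map
$Z\to\Sigma^jM_\alpha$, the composite with the equivalence
$\Sigma^jM_\alpha\to T^\infty\Sigma^jM_\alpha$ factors through $T^\infty Z$. So the map is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct a contravariant functor $\alpha\mapsto\cA_{\le\alpha}$ from $\Lambda$ to categories
over $\cT^2$. For any ideal $I$ on which it has been defined, put
\[
\cA_I=\lim_{\alpha\in I}\cA_{\le\alpha}\,,
\]
where the limit is taken over $\cT^2$. In particular $\cA_\emptyset=\cT^2$. The nerve of a union of
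ideals is the union of their nerves. Hence $\cA_{I\cup J}\simeq\cA_I\times_{\cA_{I\cap J}}\cA_J$,
and increasing unions are sent to limits. Write $\cA_{<\alpha}$ for the value on the finite ideal
$\{\beta\mid\beta<\alpha\}$. To extend the functor to a new element $\alpha$ is to choose a category
over $\cA_{<\alpha}$. Our choice will always be a step of type $\alpha$,
\[
\cA_{\le\alpha}=\cA_{<\alpha}\langle\theta_\alpha\rangle\,.
\]
It then follows by base change that
\begin{equation}\label{eq:step}
\cA_{I\cup\{\alpha\}}\simeq\cA_I\langle\theta_\alpha\rangle
\end{equation}
whenever $\alpha\notin I$ and $I\cup\{\alpha\}$ is an ideal. In particular, $\cA_I$ is a stage when
$I$ is finite.

Suppose that the functor has been defined on $\Lambda_n$, together with an equivalence
$\cA_{\Lambda_n}\simeq\cA_n$ over $\cT^2$. This holds for $n=1$, since $\Lambda_1$ is empty. Let
$\alpha$ have degree $n+1$. Every $\beta<\alpha$ lies in $\Lambda_n$. We pass from
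$\{\beta\mid\beta<\alpha\}$ to $\Lambda_n$ by adjoining the remaining elements in order of degree.
So $\cA_{\Lambda_n}\to\cA_{<\alpha}$ is a finite composite of steps of types $\beta\not\le\alpha$. By
Proposition \ref{prop:descent}, the transformation $\theta_\alpha$ of Lemma \ref{lem:degree} is the
restriction of a transformation on $\cA_{<\alpha}$. We use the latter to define $\cA_{\le\alpha}$.
When this has been done for every $\alpha$ of degree $n+1$, Lemma \ref{lem:degree} and
\eqref{eq:step} give an equivalence $\cA_{\Lambda_{n+1}}\simeq\cA_{n+1}$ over the previous one. This
completes the induction, and it shows that $\cA_\Lambda\simeq\cA$.

Define $\cD_I(K,C)$ to be the fiber of $\cA_I\to\cT^2$ over $(K,C)$. It is a space, because the
functor is conservative. We base it at the image of the trivial wedge. The first two assertions of
the theorem have been proved above.

On $\cD_I(K,C)$ the functors $N_\alpha$ and $M_\alpha$ are constant, so $\theta_\alpha$ amounts to a
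map $\cD_I(K,C)\to B_\alpha$. By \eqref{eq:step}, its fiber over the zero map is
$\cD_{I\cup\{\alpha\}}(K,C)$. Since $\theta_\alpha$ is defined on $\cA_{<\alpha}$, this proves the
third assertion.

Under Hypothesis \ref{hypo}, the space $B_\alpha$ is $\rho(\alpha)$-connected. So the map
$\cD_{I\cup\{\alpha\}}\to\cD_I$ is $\rho(\alpha)$-connected. If we adjoin the elements of
$\Lambda\setminus I$ in order of degree, we express $\cD(K,C)$ as the limit of a tower of
$\rho_I$-connected maps over $\cD_I(K,C)$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
The space $\cD_n(K,C)$ is the fiber of the map from $\cD_{n-1}(K,C)$ to the product of the
$B_\alpha$ with $\alpha$ of degree $n$. This product is the stated function space, because
\[
p_n(K,C)=\bigvee_{p+q=n,\ p,q\ge1}(\Sigma_n)_+\wedge_{\Sigma_p\times\Sigma_q}(K^{[p]}\wedge C^{[q]})\,.
\]
The loop space of $\cD_n(K,C)$ is the space of endomorphisms of $F_n(K\vee C)$ over $F_nK$ and
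$F_nC$. By Theorem \ref{thm:categories}(2), this is the space of lifts of
$K\vee C\to P_nK\times P_nC$ to $P_n(K\vee C)$, which is $\delta_n(K,C)$ by \cite[\S3]{KP}. The rest
is contained in Theorem \ref{main}.
\end{proof}

\section{Proof of Addendum \ref{sharp}}

For any ideal $I$, the category $\cA_I$ is a limit of stages. It is therefore pointed and
presentable, and its projection to $\cT^2$ is conservative and preserves colimits. It also inherits
the functors $\iota_\sK,\iota_\sC$ and the projections \eqref{eq:projections}. The functors
$\cA_J\to\cA_I$ preserve all of this structure. In $\cA$ itself, colimits are computed termwise, and
\[
\iota_\sK K=(K=K\to\ast)\,,\qquad\iota_\sC C=(\ast\leftarrow C=C)\,.
\]
So the basepoint of $\cD_I(K,C)$ is the coproduct $A_0=\iota_\sK K\vee\iota_\sC C$.

Write $\rho=\rho_I$, and choose $\alpha\notin I$ with $\rho(\alpha)=\rho$. By symmetry we may assume
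that $\alpha=\sK_{p,q}$. Let $K$ be the wedge of $S^k$ with $p$ copies of $S^{r+1}$, and let $C$ be a
wedge of $q$ copies of $S^{s+1}$. Then $K^{[p]}\wedge C^{[q]}$ has
\[
(\Sigma_p\times\Sigma_q)_+\wedge S^{p(r+1)+q(s+1)}
\]
as an equivariant wedge summand. Hence $M_{p,q}(K,C)$ has a sphere of dimension
$pr+qs+3=\rho+1+k$ as a summand, and so $\pi_{\rho+1}B_\alpha\ne0$. We will show that this group
survives.

Put $J=I\cup\{\beta\mid\beta<\alpha\}$ and $J'=J\cup\{\alpha\}$. An element $\sK_{p',q'}<\alpha$
satisfies $\rho(\sK_{p',q'})<\rho$, so it already lies in $I$. Thus $J\setminus I$ consists of
finitely many elements of the form $\sC_{p',q'}$.

For any ideal $H$, the space $\Omega\cD_H(K,C)$ consists of the endomorphisms of $A_0$ in $\cA_H$
which cover the identity of $(K,C)$. As $A_0$ is a coproduct, we have a splitting
\[
\Omega\cD_H(K,C)\simeq\Gamma_H^\sK\times\Gamma_H^\sC
\]
which is natural in $H$. Here $\Gamma_H^\sK$ is the space of maps $\iota_\sK K\to A_0$ covering the
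identity of $K$, and $\Gamma_H^\sC$ is defined similarly. By Lemma \ref{lem:adjoin}, a step of type
$\sC_{p',q'}$ does not change $\Gamma^\sK$, and a step of type $\sK_{p,q}$ does not change
$\Gamma^\sC$. So $\Gamma_J^\sK\simeq\Gamma_I^\sK$ and $\Gamma_{J'}^\sC\simeq\Gamma_J^\sC$.

For $H\supset I$, let $Z_H$ be the fiber of $\cD_H(K,C)\to\cD_I(K,C)$ at the basepoint. We have just
shown that $\Omega Z_{J'}\to\Omega Z_J$ is the projection onto a factor. The exact sequence of
$Z_{J'}\to Z_J\to B_\alpha$ then shows that $\pi_{\rho+1}B_\alpha$ injects into $\pi_\rho Z_{J'}$.
Finally, $Z_\Lambda\to Z_{J'}$ is $\rho$-connected by Theorem \ref{main}, so it is onto on
$\pi_\rho$. Thus $\pi_\rho Z_\Lambda$ is non-trivial, and $\cD(K,C)\to\cD_I(K,C)$ is not
$(\rho+1)$-connected. \qed

\section{Proof of Theorem \ref{stab}}

We first extend the stabilization maps to each $\cD_I$. For an object $A$ of $\cA_I$ lying over
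$(K,C)$, use the projections \eqref{eq:projections} to form the diagram
\[
\xymatrix@R=1.3pc{
0&\iota_\sK K\ar[l]\ar[r]&0\\
\iota_\sC C\ar[u]\ar[d]&A\ar[l]\ar[r]\ar[u]\ar[d]&\iota_\sC C\ar[u]\ar[d]\\
0&\iota_\sK K\ar[l]\ar[r]&0\,.
}
\]
Let $\Sigma_CA$ be the colimit of the middle row and $\Sigma_KA$ the colimit of the middle column.
These lie over $(\Sigma K,C)$ and $(K,\Sigma C)$. Performing the two operations in either order gives
the colimit of the whole diagram. We obtain a stabilization square for $\cD_I$ which is natural in
$I$. For $I=\Lambda$ it is the square \eqref{eq:square}.

Consider the two disjoint ideals
\[
I'=\{\sK_{1,q}\mid q\ge1\}\qquad\text{and}\qquad I''=\{\sC_{p,1}\mid p\ge1\}\,.
\]
They index the terms that are observed to cancel in \cite[\S4]{KP}. Theorem \ref{main} assembles
these terms into spaces of their own, for which the cancellation is exact.

\begin{lem}\label{lem:invariant}
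The stabilization maps
\[
\cD_{I'}(K,C)\to\cD_{I'}(\Sigma K,C)\qquad\text{and}\qquad\cD_{I''}(K,C)\to\cD_{I''}(K,\Sigma C)
\]
are equivalences.
\end{lem}

\begin{proof}
By symmetry we need only treat the first map. We prove the statement for the finite ideals
$J\subset I'$ by induction and then pass to the limit. Let $\alpha=\sK_{1,q}$ be the least element of
$I'\setminus J$, and let $A\in\cD_J(K,C)$. It is enough to show that stabilization is an equivalence
from the space of lifts of $A$ to $\cA_{J\cup\{\alpha\}}$ to the space of lifts of $\Sigma_CA$.

Let $\mathcal X$ be the pushout square in $\cA_J$ which defines $\Sigma_CA$. A lift of $\mathcal X$ is
a null homotopy of $\theta_\alpha\colon N_\alpha\mathcal X\to M_\alpha\mathcal X$. The functors
$N_\alpha$ and $M_\alpha=M_{1,q}$ preserve colimits in the variable $K$. So $N_\alpha\mathcal X$ and
$M_\alpha\mathcal X$ are pushout squares of spectra whose two intermediate vertices are zero. The
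category of such squares is equivalent to $\Sp$ by evaluation at the initial vertex, and also by
evaluation at the final vertex. Hence both restriction maps
\[
\{\text{lifts of }A\}\leftarrow\{\text{lifts of }\mathcal X\}\to\{\text{lifts of }\Sigma_CA\}
\]
are equivalences. Every lift of $\mathcal X$ is again a pushout square, so the resulting equivalence
from left to right is stabilization.
\end{proof}

\subsection*{The estimates}
Put $I=I'\cup I''$. By Theorem \ref{main} we have $\cD_I\simeq\cD_{I'}\times\cD_{I''}$. By Lemma
\ref{lem:invariant}, the stabilization square of each factor has two parallel sides which are
equivalences. So the stabilization square for $\cD_I$ is cartesian.

The complement of $I$ consists of the $\sK_{p,q}$ with $p\ge2$ and the $\sC_{p,q}$ with $q\ge2$.
Therefore
\[
\rho_I=\min(\rho(\sK_{2,1}),\rho(\sC_{1,2}))=\sigma\,.
\]
Suspending either $K$ or $C$ raises $\sigma$ by one. So the map
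$\cD(\Sigma^aK,\Sigma^bC)\to\cD_I(\Sigma^aK,\Sigma^bC)$ is $(\sigma+a+b)$-connected. Let $\cE$ be the
pullback of
\[
\cD(\Sigma K,C)\to\cD(\Sigma K,\Sigma C)\leftarrow\cD(K,\Sigma C)\,.
\]
Comparing $\cE$ with the corresponding pullback for $\cD_I$, we obtain a factorization
\begin{equation}\label{eq:factor}
\cD(K,C)\to\cE\to\cD_I(K,C)
\end{equation}
in which the second map is $(\sigma+1)$-connected and the composite is $\sigma$-connected. It follows
that the first map is $\sigma$-connected. That is, the square \eqref{eq:square} is $\sigma$-cartesian.

By Theorem \ref{main} and Lemma \ref{lem:invariant}, the map
\[
\cD(\Sigma^aK,C)\to\cD_{I'}(\Sigma^aK,C)\simeq\cD_{I'}(K,C)
\]
has connectivity at least $a+\min(2r+s+2-k,\ r+s+2-c)$. Hence
$\colim_a\cD(\Sigma^aK,C)\simeq\cD_{I'}(K,C)$. In the same way the other colimit is
$\cD_{I''}(K,C)$. So the map displayed in Theorem \ref{stab} is $\cD(K,C)\to\cD_I(K,C)$, which is
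$\sigma$-connected.

\subsection*{Sharpness}
If \eqref{eq:square} is $(\sigma+1)$-cartesian, then the composite \eqref{eq:factor} is
$(\sigma+1)$-connected. So Addendum \ref{sharp} provides the required examples when $\sigma\ge0$.

Suppose that $\sigma=-1$. By symmetry we may assume that $k=2r+s+3$. Take
\[
K=S^{r+1}\vee(S^{r+1}\times S^{r+s+2})\qquad\text{and}\qquad C=S^{s+1}\,.
\]
Let $x,x',w$ be the integral cohomology classes of the three spheres displayed in $K$, in that order,
so that $x'w\ne0$. Let $y$ generate $H^{s+1}(C)$. For $u\in\tilde H^*(K)$, write $\bar u$ for its
suspension. Consider
\[
A'=(S^{r+2}\times C)\vee S^{r+2}\vee S^{2r+s+4}\,.
\]
This space retracts onto $C$, and there are equivalences
\[
A'/C\simeq(S^{r+2}\vee S^{r+s+3})\vee S^{r+2}\vee S^{2r+s+4}\simeq\Sigma K
\]
under which the four spheres correspond to $\bar x$, $\bar w$, $\overline{x'}$ and $\overline{x'w}$.
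The quotient map and the retraction make $A'$ a fake wedge on $\Sigma K$ and $C$. In $H^*(A')$ we have
\begin{equation}\label{eq:cups}
\bar x\,y=\pm\bar w\qquad\text{and}\qquad\overline{x'}\,y=0\,.
\end{equation}

The inclusion of $C$ defines a morphism $\iota_\sC C\to A'$ in $\cA$, which stabilizes to a morphism
$\iota_\sC\Sigma C\to\Sigma_{\Sigma K}A'$. The pushout defining $\Sigma_{\Sigma K}A'$ also provides a
morphism from $\iota_\sK\Sigma K$. Together these trivialize $\Sigma_{\Sigma K}A'$. So there is a point
of $\cE$ with coordinates $A'$ and $K\vee\Sigma C$.

If the square were $0$-cartesian, we would have $A'\simeq\Sigma_CA$ for some fake wedge $A$ on $K$ and
$C$. The Mayer--Vietoris coboundary $\tilde H^*(A)\to H^{*+1}(\Sigma_CA)$ is $H^*(C)$-linear up to
sign, and it sends $u$ to $\pm\bar u$ for $u\in\tilde H^*(K)$. It is injective in degree $r+s+2$, where
$H^*(C)$ vanishes. So \eqref{eq:cups} gives $xy=\pm w$ and $x'y=0$ in $H^*(A)$. Then
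$x'w=\pm x\,x'y=0$ in $H^*(A)$. This is impossible, since $H^*(K)\to H^*(A)$ is injective. \qed

\section{Appendix: a tower between spaces and spectra}

Here we prove Theorem \ref{thm:categories}. The idea of such a tower is due to Heuts \cite{Heuts}, who
describes its stages by means of Tate coalgebras. The construction below instead iterates the method
of \cite[\S3]{Klein_susp}; for $n=1$, our $\theta$ is Klein's obstruction $\delta_E$.

\subsection*{Connectivity estimates}
Throughout, $m\ge t\ge1$. If a spectrum $E$ is $t$-connected, then $W_nE$ is $nt$-connected and the
counit $\Sigma^\infty\Omega^\infty E\to E$ is $(2t+2)$-connected. If $f$ is an $m$-connected map of
$t$-connected spectra, then $W_nf$ is $(m+(n-1)t)$-connected.

The fiber of $P_nY\to P_{n-1}Y$ is naturally $\Omega^\infty W_n\Sigma^\infty Y$, and the tower
$\{P_nY\}$ converges to $Y$ for $Y\in\cT$ \cite{G2}, \cite{G3}, \cite{Johnson}. In particular,
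$Y\to P_nY$ is $((n+1)t+1)$-connected when $Y$ is $t$-connected.

\begin{lem}\label{lem:BM}
If $f\colon Y\to Y'$ is an $m$-connected map of $t$-connected based spaces, then
$\fib(f)\to\Omega^\infty\fib(\Sigma^\infty f)$ is $(m+t)$-connected.
\end{lem}

\begin{proof}
The map factors as $\fib(f)\to\Omega(Y'/Y)\to\Omega^{\infty+1}\Sigma^\infty(Y'/Y)$. The first map is
$(m+t)$-connected by the Blakers--Massey theorem. The second is $2m$-connected by Freudenthal's theorem.
\end{proof}

Let $\cC$ be a pointed presentable category with a colimit preserving functor
$U\colon\cC\to\Sp_{\ge2}$, for example $\cT$ with $\Sigma^\infty$. We measure the connectivity of
objects and morphisms of $\cC$ after applying $U$. Say that a natural transformation $u$ of functors
from $\cC$ to spectra, or to based spaces, has {\it order $j$} if there is a constant $b$ such that
$u_X$ is $((j+1)t-b)$-connected for all $t$ and all $t$-connected $X$.

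Goodwillie's $j$-excisive approximation $P_j=\colim_iT_j^i$ is defined for such functors
\cite[\S6.1.1]{HA}. As in the proof of Proposition \ref{prop:descent}, each application of $T_j$
improves $b$ by one. So $P_ju$ is an equivalence if $u$ has order $j$ (cf.\ \cite[prop.~1.6]{G3}). For
spectrum valued functors, the transformations of order $j$ have the two-out-of-three property. We
conclude:
\begin{itemize}
\item[($*$)] If $\Gamma\colon\cC\to\Sp$ is joined to a $j$-excisive functor $\Gamma'$ by a zigzag of
transformations of order $j$, then $P_j\Gamma\simeq\Gamma'$, and $\Gamma\to P_j\Gamma$ has order $j$.
\end{itemize}

\subsection*{The obstruction}
Suppose that the tower has been constructed through $\cC_n$, with properties (1) and (2) so far. This
is so for $n=1$. Abbreviate $\cC=\cC_n$, $F=F_n$ and $G=G_n$. By Lemma \ref{lem:adjoin} there are
natural fiber sequences
\begin{equation}\label{eq:G}
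G_jX\to G_{j-1}X\to\Omega^\infty\Sigma W_jUX\qquad(2\le j\le n)\,,
\end{equation}
where forgetful functors are suppressed and $G_1X=\Omega^\infty UX$. In particular, $GX$ is
$t$-connected if $X$ is.

Applying $U$ to the counit $FGX\to X$ gives a map $\epsilon\colon\Sigma^\infty GX\to UX$, which is
adjoint to $GX\to G_1X$. Let $\Phi X$ be the cofiber of $\epsilon$.

\begin{lem}\label{lem:relative}
If $f$ is an $m$-connected morphism between $t$-connected objects of $\cC$, then $\Phi f$ is
$(m+t+1)$-connected.
\end{lem}

\begin{proof}
For $j\ge2$ the map $W_jUf$ is $(m+t)$-connected. By \eqref{eq:G}, the composite
\[
\fib(Gf)\to\Omega^\infty\fib(\Sigma^\infty Gf)\to\Omega^\infty\fib(Uf)
\]
is therefore $(m+t)$-connected. In particular $Gf$ is $m$-connected, so the first map is
$(m+t)$-connected by Lemma \ref{lem:BM}. It follows that the map of connected spectra
$\fib(\Sigma^\infty Gf)\to\fib(Uf)$ is $(m+t)$-connected. Its cofiber is $\fib(\Phi f)$.
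\end{proof}

\begin{lem}\label{lem:Phi}
If $X$ is $t$-connected, then $\Phi X$ is $((n+1)t+2)$-connected. There is a natural transformation
$\Phi\to\Sigma^2W_{n+1}U$ of order $n+1$.
\end{lem}

\begin{proof}
For $Y\in\cT$, let $\eta\colon Y\to GFY=P_nY$ be the unit. Put $\psi Y=\fib(\eta)$ and
$\Psi Y=\fib(\Sigma^\infty\eta)$. Both are $(n+1)t$-connected when $Y$ is $t$-connected. Since
$\epsilon\circ\Sigma^\infty\eta$ is the identity, there is a natural equivalence
$\Phi FY\simeq\Sigma^2\Psi Y$. This proves the first assertion for objects of the form $FY$.

Now let $X$ be any $t$-connected object, and suppose that $\Phi X$ is $m$-connected. This holds for
$m=t$. By the definition of $\Phi$, the counit $FGX\to X$ is then $m$-connected. So
$\Phi FGX\to\Phi X$ is $(m+t+1)$-connected by Lemma \ref{lem:relative}. If $m<(n+1)t+2$, it follows
that $\Phi X$ is $(m+1)$-connected. The first assertion follows by induction. Taking $m=(n+1)t+2$, we
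also see that $\Phi FG\to\Phi$ has order $n+1$.

On $\cT$ there is a zigzag
\[
\Psi\leftarrow\Sigma^\infty\psi\to\Sigma^\infty\Omega^\infty W_{n+1}\Sigma^\infty\to W_{n+1}\Sigma^\infty\,.
\]
The left map is adjoint to the map of Lemma \ref{lem:BM} for $\eta$. The middle map is induced by
$\psi Y\to\fib(P_{n+1}Y\to P_nY)$, and the right map is the counit. By the estimates above, each is at
least $((n+2)t+1)$-connected on $t$-connected spaces. Precomposing with $G$, we join $\Phi$ to
$\Sigma^2W_{n+1}\Sigma^\infty G$ by a zigzag of order $n+1$.

Finally, $W_{n+1}\epsilon\colon W_{n+1}\Sigma^\infty G\to W_{n+1}U$ is $((2n+1)t+2)$-connected on
$t$-connected objects, so it too has order $n+1$. The functor $\Sigma^2W_{n+1}U$ is $(n+1)$-excisive,
because $U$ preserves colimits. Now apply ($*$).
\end{proof}

\subsection*{The inductive step}
Let $\theta$ be the composite $U\to\Phi\to\Sigma^2W_{n+1}U$, and set
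$\cC_{n+1}=\cC\langle\theta\rangle$. This category is pointed and presentable by Lemma
\ref{lem:adjoin}. Let $S$ be the fiber of $\theta$. Since $\Sigma^\infty G$ is the fiber of $U\to\Phi$,
Lemma \ref{lem:Phi} gives a transformation
\[
\lambda\colon\Sigma^\infty G\to S
\]
over $U$, of order $n+1$.

A null homotopy of $\theta$ is the same as a section of $S\to U$. So we may regard the objects of
$\cC_{n+1}$ as pairs $(X,\tau)$, where $\tau\colon UX\to SX$ is a section. Define
\[
F_{n+1}Y=(FY,\ \lambda\circ\Sigma^\infty\eta)\,.
\]
This functor lifts $F$, so it preserves colimits.

A morphism $(X',\tau')\to(X,\tau)$ is a morphism $f\colon X'\to X$ together with a homotopy
$Sf\circ\tau'\simeq\tau\circ Uf$ over $UX$. As $\tau$ is a section, the space of these is the pullback of
\[
\map(X',X)\xrightarrow{\ f\mapsto Sf\circ\tau'\ }\map(UX',SX)\xleftarrow{\ \tau\circ-\ }\map(UX',UX)\,.
\]
Taking $(X',\tau')=F_{n+1}Y$, we find that
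\[
G_{n+1}(X,\tau)\simeq GX\times_{\Omega^\infty SX}\Omega^\infty UX\,,
\]
where the maps are the adjoint of $\lambda$ and $\Omega^\infty\tau$. (This pullback is $1$-connected,
since the fiber of $\tau$ is $W_{n+1}UX$.) With $Q=\Omega^\infty\Sigma^\infty$, the new unit is the
composite
\[
Y\to P_nY\times_{QP_nY}QY\to P_nY\times_{\Omega^\infty SFY}QY\simeq G_{n+1}F_{n+1}Y\,.
\]
The first map is $((n+2)t+1)$-connected for $t$-connected $Y$, by Lemma \ref{lem:BM} applied to
$\eta$. The second is a base change of the diagonal of $\Omega^\infty\lambda$, so it has order $n+1$.
Thus the unit has order $n+1$. Its target is $(n+1)$-excisive, by the fiber sequence \eqref{eq:G} for
$j=n+1$. So the unit is the approximation $Y\to P_{n+1}Y$. This completes the induction and proves
(1) and (2).

\subsection*{Convergence}
The functor $\cT\to\lim_n\cC_n$ has the right adjoint $G_\infty X=\lim_nG_nX$. By \eqref{eq:G}, the map
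$G_\infty X\to G_nX$ is $(n+2)$-connected. The unit $Y\to\lim_nP_nY$ is an equivalence. After applying
$U$, the counit factors for every $n$ as
\[
\Sigma^\infty G_\infty X\to\Sigma^\infty G_nX\xrightarrow{\ \epsilon\ }UX\,.
\]
By Lemma \ref{lem:Phi} this composite is $(n+2)$-connected for every $n$, so it is an equivalence.
Since $U$ is conservative, the counit is an equivalence. This proves (3). \qed

\end{document}
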